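# Locking an entire atomic beam to one velocity with helical betatron resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A betatron resonance can halt the spreading of that part of an ultracold atomic beam which lies in its stopband. We show theoretically that helical resonances can do this for the whole beam. In a twisted, slightly anisotropic harmonic guide, we prove that the group velocity stays within a few recoil velocities of a fixed value for initial speeds spanning nearly a factor of three. For the parameters of an existing rubidium ring, with curvature neglected, this bounds the kinetic temperature by 0.4 pK. We also prove that a long, static, tapered helix gives each atom of a continuous beam the velocity closest to a chosen target that energy conservation permits. No other static device can do better.

---

A particle that meets the defects of a storage ring in step with its transverse oscillations transfers energy from its forward motion into those oscillations. Murch *et al.* [1] found that such a betatron resonance can suppress the dispersion of an ultracold beam. An rms velocity spread of $\Delta v=1.7$ mm/s fell below 100 μm/s, giving a kinetic temperature $T=m(\Delta v)^2/k_B$ below 100 pK. However, only about half of the atoms were caught, and the stopband was a few percent wide. The narrowed quantity was the drift velocity, averaged over the exchange of energy.

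The coldest clouds have since been made with matter-wave lenses. These have reached 50 pK in two dimensions [2], 38 pK in three [3], and about 1 nK in a ring [4], and a scheme for less than 16 pK has been proposed [5]. Lenses act on pulses and are limited in practice by size and aberrations [6]. Optical lattices cancel dispersion near isolated quasimomenta [7]. Monochromators for continuous beams work by discarding atoms [8].

Here, we remove all three limitations of Ref. [1], using the Schrödinger equation with no rotating-wave approximation. A half-integer resonance locks the drift velocity of the entire beam over a broad band. A tapered integer resonance narrows the instantaneous velocity, and does so optimally. Several ingredients are borrowed. Tapered helical fields convert longitudinal into transverse energy in Wingerson's corkscrew [9]. Capture by a swept resonance is known as autoresonance or ladder climbing [10]. An anisotropic trap rotating at its soft frequency has a flat direction in phase space [11], and the band decomposition of twisted guides is standard [12]. To our knowledge, the velocity bound, the optimal monochromator and the isochronous ring given below are new.

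We set $\hbar=m=1$, so that a wavenumber $k$ also denotes the recoil velocity $\hbar k/m$. Let $s$ be the distance along a straight guide, and let the transverse axes $\xi,\eta$ turn about the guide at the rate $k>0$ per unit length. The potential is

$$V=\tfrac12\omega^2(\xi^2+\eta^2)+\tfrac12\gamma^2\eta^2-F\xi . \tag{1}$$

The force $F$ represents a helical beam-path error, and $\gamma$ a helical focusing error. With periodic boundary conditions, Eq. (1) describes a ring of radius $r$ and tune $\nu=kr$ whose curvature is neglected. The $F$ term requires integer $\nu$, while the $\gamma$ term also allows half-integers.

Let $L=\xi p_\eta-\eta p_\xi$. The screw momentum $P=p_s+kL$ is conserved, and at fixed $P$ the Hamiltonian is

$$H(P)=\tfrac12(P-kL)^2+\tfrac12(p_\xi^2+p_\eta^2)+V. \tag{2}$$

Its eigenvalues $E(P)$ form bands with group velocities $v_g=E'(P)=\langle P-kL\rangle$. The important parameters are the resonant velocity $v_0=\omega/k$ and the detuning $D=P-v_0$.

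The classical motion shows why the two errors act differently. A helical orbit with $\xi=R$, $\eta=0$ and forward velocity $v$ satisfies

$$k^2v^2=\omega^2-F/R,\qquad P=v(1+k^2R^2). \tag{3}$$

With a beam-path error, $v$ depends on $R$ and hence on $P$, so some dispersion remains. With a focusing error alone, $v=v_0$ exactly for every $D>0$. A faster atom simply takes a wider helix.

Our first result bounds the quantum correction to this statement. Set $F=0$ and $\gamma>0$, so that the parity of $L$ is conserved, and write

$$E=v_0P-\tfrac12v_0^2+\omega+\epsilon,\qquad g=\frac{\gamma^2}{4\omega},\qquad \epsilon_*=\frac{kD}{2}+g+\frac{k^2}{4}.$$

*For $D>0$, the lowest even band has $0\le\epsilon\le\epsilon_*$. If $\epsilon_*\le\bar\epsilon\le\omega$ and $\lambda\equiv k\sqrt{2\bar\epsilon}/g\le1$, then every band with $\epsilon\le\bar\epsilon$ obeys*

$$|v_g-v_0|\le 2(1+2\lambda)\,\bar\epsilon/D . \tag{4}$$

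*A beam in the transverse ground state, with any distribution of velocities over a bounded positive range, can be loaded into the lowest even band at $P=v_{\rm in}$ with probability arbitrarily close to one.*

Taking $\bar\epsilon=\epsilon_*$, the right side of Eq. (4) becomes $(1+2\lambda)[k+(2g+k^2/2)/D]$, which is of the order of one recoil velocity.

Consider $^{87}$Rb with the parameters of Ref. [1]: $r=1.25$ mm, $\nu=4$ and $\omega=2\pi\times60$ Hz. Then $v_0=118$ mm/s and the recoil velocity is 2.34 μm/s. Choosing $\gamma=\omega/4$ splits the transverse frequencies by 3% and gives $g=5.9\ {\rm s}^{-1}$. For $D$ between 4 and 14 mm/s we have $\lambda<0.12$, and the square bracket is below 4.5 μm/s. For $D$ between 14 and 230 mm/s we have $\lambda<0.41$, and the bracket is below 3.0 μm/s. Thus

$$|v_g-v_0|<6\ \mu{\rm m/s},\qquad T<0.4\ {\rm pK}, \tag{5}$$

for all initial speeds between 122 and 347 mm/s. This bound is 250 times lower than the one measured in Ref. [1], and about 100 times below the temperature reached in Ref. [3]. It is probably conservative [13]. The first of the two intervals already accommodates the beam of Ref. [1], with $R<0.11$ mm.

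As in Ref. [1], this $T$ measures the growth of the cloud. Within one band, the operator $s=i\partial_P$ evolves as $s(t)=s(0)+v_gt$, so the rms length obeys $\Delta s(t)\le\Delta s(0)+t\,\Delta v_g$ at all times. The instantaneous velocity still fluctuates, by an amount bounded by $\sqrt{2\epsilon_*}$, which is up to about 0.2 mm/s in the first interval.

Our second result narrows the instantaneous velocity, and the narrowing persists after the perturbation ends. Set $\gamma=0$, and let $k$ and $F$ be smooth functions of $\sigma=s/\Lambda$. They are constant outside $0<\sigma<1$, and there $F=0$. This is a static device of length $\Lambda$ inserted in an isotropic guide. For an atom entering in the transverse ground state, energy conservation allows only the exit velocities

$$v_{\rm out}^2=v_{\rm in}^2-2j\omega,\qquad j=0,1,2,\dots \tag{6}$$

*Fix a target $v_f>\sqrt{\omega/2}$ and an input range $0<v_1\le v_{\rm in}\le v_2$, and let $k_f=\omega/v_f$. There are profiles $k(\sigma)$ and $F(\sigma)$ with the following property. For any input energy density in this range, with probability tending to one as $\Lambda\to\infty$, an atom is transmitted with the velocity in Eq. (6) that is closest to $v_f$. In particular, atoms with $v_{\rm in}>v_f-k_f/2$ leave with*

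$$|v_{\rm out}-v_f|\le k_f/2. \tag{7}$$

Equation (6) holds for every static potential placed between the same two guides. The device therefore minimizes $|v_{\rm out}-v_f|$ atom by atom, and its exit window does not depend on the input spread. For $v_f=10$ mm/s and $\omega=2\pi\times60$ Hz, the window is 28 μm/s wide. If it is filled uniformly, the temperature is 0.7 pK.

This compression cannot be reproduced by a lens. A potential depending only on $s$ and $t$ preserves the eigenvalues of the longitudinal density matrix. It therefore cannot place an equal mixture of $M$ momentum states into fewer than $M$ states. The helix evades this restriction by moving entropy into the transverse motion.

To derive these results, we introduce two commuting canonical pairs,

$$X=\frac{\omega\xi+p_\eta}{\sqrt{2\omega}},\quad Y=\frac{p_\xi-\omega\eta}{\sqrt{2\omega}},\quad X'=\frac{\omega\xi-p_\eta}{\sqrt{2\omega}},\quad Y'=\frac{p_\xi+\omega\eta}{\sqrt{2\omega}} .$$

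Let $a=(X+iY)/\sqrt2$ and $b=(X'+iY')/\sqrt2$, with number operators $n$ and $n'$. Then $L=n-n'$ and $\xi+i\eta=(a^\dagger+b)/\sqrt\omega$. Define the velocity error $u=D-kL$ and let $Z=Y-Y'$. For $F=0$, completing the square in Eq. (2) shows that $\epsilon$ is an eigenvalue of

$$K=\tfrac12u^2+2\omega n'+gZ^2, \tag{8}$$

and that $v_g-v_0=\langle u\rangle$. All three terms of $K$ are nonnegative.

For the upper bound on $\epsilon$, take the trial state with $n'=0$ and with the $a$ mode in the even superposition $|\alpha\rangle+|{-\alpha}\rangle$ of coherent states, $\alpha$ real. With $x=\alpha^2$,

$$\langle n\rangle=x\tanh x,\qquad {\rm Var}\,n=\langle n\rangle+x^2{\rm sech}^2x\le\langle n\rangle+\tfrac12,$$

and $\langle Y^2\rangle=\frac12-x(1-\tanh x)\le\frac12$. Choose $x$ so that $\langle n\rangle=D/k$. Then $\frac12\langle u^2\rangle\le kD/2+k^2/4$ and $\langle Z^2\rangle\le1$, so $\langle K\rangle\le\epsilon_*$.

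To obtain Eq. (4), let $\psi$ be a normalized eigenstate with $\epsilon\le\bar\epsilon$ [14]. The virial identity $\langle[K,XY+YX]\rangle=0$ reads

$$\tfrac12k\langle\{u,X^2-Y^2\}\rangle+2g\langle YZ\rangle=0 .$$

We substitute $X^2=2n+1-Y^2$, $kn=D-u+kn'$ and $\{u,Y^2\}=2YuY+k$. This gives the exact relation

$$(2D+k)\langle u\rangle=2\langle u^2\rangle-2g\langle YZ\rangle-2k\langle un'\rangle+2k\langle YuY\rangle+k^2 . \tag{9}$$

The large factor $D$ on the left is what suppresses the dispersion. We now bound the terms on the right. The hypotheses imply $g\le\bar\epsilon\le\omega$, $k\sqrt{2\bar\epsilon}=\lambda g$ and $k^2\le\lambda g/2$.

First, completing the square in $Y'$ gives

$$2\omega n'+gZ^2\ge\frac{\omega g}{\omega+g}Y^2+\sqrt{\omega(\omega+g)}-\omega\ge\tfrac12gY^2 .$$

With $\delta=\epsilon-\langle u^2\rangle/2$, we thus have $\|Y\psi\|^2\le2\delta/g$ and $\|Z\psi\|^2\le\delta/g$. The first two terms on the right of Eq. (9) together have modulus at most $4(\epsilon-\delta)+2\sqrt2\,\delta\le4\bar\epsilon$.

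Second, expand $\|K\psi\|^2=\epsilon^2$, using $n'u^2\ge0$ and $\{n',Z^2\}=2Zn'Z-1\ge-1$. This yields $4\omega^2\|n'\psi\|^2\le\epsilon^2+2\omega g\le3\omega^2$. Since $\|u\psi\|\le\sqrt{2\bar\epsilon}$, the third term has modulus at most $\sqrt3\,\lambda\bar\epsilon$.

Third, we use the sum rule

$$\langle Y(K-\epsilon)Y\rangle=\tfrac12\langle[Y,[K,Y]]\rangle=\tfrac12\langle k^2X^2-ku\rangle .$$

Together with $K\ge u^2/2$, $X^2\le2n+1$ and $\langle n'\rangle\le\frac12$, it gives

$$\|uY\psi\|^2\le2\bar\epsilon\|Y\psi\|^2+2kD+3k\sqrt{2\bar\epsilon}+2k^2 .$$

Because $2kD\le4\bar\epsilon-4g-k^2$, the last three terms sum to at most $4\bar\epsilon$. Hence $\|uY\psi\|^2\le8\bar\epsilon^2/g$, and the fourth term of Eq. (9) has modulus at most $2k\|Y\psi\|\,\|uY\psi\|\le4\sqrt2\,\lambda\bar\epsilon$.

The fifth term is at most $\lambda\bar\epsilon/2$. As $\sqrt3+4\sqrt2+\frac12<8$, the right side of Eq. (9) is bounded by $(4+8\lambda)\bar\epsilon$. This proves Eq. (4).

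Capture of the whole beam follows from a positivity property. Write

$$V=\tfrac12\bar\omega^2(\xi^2+\eta^2)-\tfrac14\gamma^2(\xi^2-\eta^2)-F\xi,\qquad \bar\omega^2=\omega^2+\gamma^2/2,$$

and use the basis $|n,n'\rangle$ of the isotropic oscillator of frequency $\bar\omega$. In it, $L$ is diagonal, while $\xi\propto a^\dagger+b+{\rm H.c.}$ and $\xi^2-\eta^2\propto(a^\dagger+b)^2+{\rm H.c.}$ have nonnegative elements. For $F\ge0$, all off-diagonal elements of $H(P)$ are therefore nonpositive. They connect all basis states if $F>0$, and all even states if $\gamma>0$.

The Perron–Frobenius argument now applies in the connected sector. Replacing the coefficients of a ground state by their moduli cannot raise its energy, and one vanishing coefficient would force its neighbors to vanish. A ground state thus has strictly positive coefficients, up to a common phase, and is unique. The spectrum is discrete, so it is separated by a gap.

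To load the beam, start with $F=\gamma=0$ and with $\omega>kv_{\rm in}$ for all atoms. The state $|0,0\rangle$ has $P=v_{\rm in}$ and is then the unique ground state of $H(P)$. Turn on $\gamma$ and lower $\omega$ to its final value. The ramp conserves $P$ and parity, and the gap in the even sector stays open, uniformly on the compact range of $P$. The adiabatic theorem [15] then completes the proof of the first result.

For the static device, let $k(\sigma)$ increase from a value below $\omega/v_2$ to $k_f$, and let $F(\sigma)>0$ for $0<\sigma<1$. In the turning axes, the Hamiltonian is Eq. (2) with $P$ replaced by $-i\partial_s$.

We first check that the lowest band always moves forward. At $F=0$ and $P>0$, the ground states have $n'=0$ and a value $n\ge0$ that minimizes $|D-kn|$. Their velocities are at least $\min(P,\omega/k-k/2)$, which is positive because $k^2<2\omega$. By compactness, $v_g$ remains positive over the relevant range of $\sigma$ and $P$ when $F$ is sufficiently small. We fix such a profile.

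For each incident energy $E$, the lowest band then defines a unique forward momentum $P(\sigma,E)$ and a real normalized eigenvector $\chi(\sigma,E)$. The eigenvalue is simple inside the device, by positivity, and also at the entrance. At the exit it is simple except at finitely many energies, which we exclude for now. On compact sets of the remaining energies the gap is uniform, and $P$ and $\chi$ are smooth.

Let $w=P-kL$ and $\mathcal T=w\,\partial_\sigma+\frac12(\partial_\sigma w)$. For any transverse vector $\phi(\sigma)$ and the phase $\Theta=\int_0^sP\,ds$,

$$(H-E)e^{i\Theta}\phi=e^{i\Theta}\Big[H(P)-E-\frac{i}{\Lambda}\mathcal T-\frac{\partial_\sigma^2}{2\Lambda^2}\Big]\phi . \tag{10}$$

Choose $\phi_0=\chi/\sqrt{v_g}$. Then $\langle\phi_0|\mathcal T\phi_0\rangle=\frac12\partial_\sigma\langle\phi_0|w|\phi_0\rangle=0$. Hence $\phi_1=i[H(P)-E]^{-1}\mathcal T\phi_0$ is well defined, with the inverse taken on the complement of $\chi$, and it vanishes outside the device. The function $\Phi_E=e^{i\Theta}(\phi_0+\phi_1/\Lambda)$ satisfies

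$$(H-E)\Phi_E=\Lambda^{-2}e^{i\Theta}h .$$

Here $h$ vanishes outside the device, and $h$ and $\partial_Eh$ are bounded uniformly in $\Lambda$.

Now form the packet $\Psi(t)=\int f(E)e^{-iEt}\Phi_E\,dE$, with $f$ smooth and supported on such a compact set. It solves the Schrödinger equation up to a residual $\Gamma(t)$. Plancherel's theorem in $t$, together with $\partial_E\Theta=O(\Lambda)$, gives

$$\int(1+t^2/\Lambda^2)\,\|\Gamma\|^2\,dt=O(\Lambda^{-3}).$$

By the Cauchy–Schwarz inequality, $\int\|\Gamma\|\,dt=O(1/\Lambda)$. The exact solution with the same incoming packet therefore stays within $O(1/\Lambda)$ of $\Psi$ for all time. Such amplitudes $f$ are dense, so convergence extends to every input energy density. Static scattering does not mix energies, so continuous beams are included.

At late times, $\Psi$ is a transmitted packet in the lowest band of the exit guide. If $v_{\rm in}<v_f-k_f/2$, then $n=0$ and the atom keeps its velocity, which is the largest allowed. Otherwise its velocity lies in the window (7). The kinetic energies in this window span $v_fk_f=\omega$, exactly one step of Eq. (6). All other allowed velocities lie outside the window and are farther from $v_f$. This proves the second result.

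Collisions cannot return the stored transverse energy to the forward motion. For $F=0$ and any $\gamma\ge0$, an isotropic pair interaction $U\ge0$ preserves the screw symmetry, so $\sum_iK_i+U$ is conserved. By Eq. (8), $\sum_i\langle u_i^2\rangle/2$ can never exceed the initial mean of this quantity.

Nor does curvature forbid exact isochronism. For a true ring, with cylindrical coordinates $(r,\theta,z)$, choose an integer or half-integer tune $\nu>2$. Define

$$r_c=r_0(1-4/\nu^2)^{-1/4},\quad \varrho=\frac{r_c^2}{r^2},\quad S=\frac{2r_cz}{r^2},\quad C=\frac{1+S^2-\varrho^2}{2\varrho},$$

and consider

$$V=\frac{\omega^2}{8}\Big(r-\frac{r_0^2}{r}\Big)^2+\frac{\omega^2z^2}{2}+\frac{\gamma^2r_c^2}{8}\,(S\cos\nu\theta-C\sin\nu\theta)^2 . \tag{11}$$

The first term is the Tan–Inkson ring [16]. Near $r=r_c$, $z=0$, the last term reduces to the twisted focusing error of Eq. (1).

For $\gamma=0$ and $r^2\dot\theta=r_c^2\omega/\nu$, the radial equation is $\ddot r=\frac14\omega^2(r_c^4/r^3-r)$. For every $\beta\ge0$, the motion then has the solution

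$$r^2=r_c^2(\cosh\beta+\sinh\beta\cos\omega t),\qquad z=\tfrac12r_c\sinh\beta\,\sin\omega t,$$

$$\tan(\nu\theta/2)=e^{-\beta}\tan(\omega t/2).$$

On these orbits, $\varrho=\cosh\beta-\sinh\beta\cos\nu\theta$ and $(C,S)=\sinh\beta\,(\cos\nu\theta,\sin\nu\theta)$. The last term of Eq. (11) and its gradient thus vanish on them, and they remain exact for every $\gamma$. The ring has closed orbits at all energies above that of the circular one, each with mean angular velocity exactly $\omega/\nu$. We have not proved their stability, nor extended Eq. (4) to this geometry.

These results may be useful for guided-atom interferometry. By time reversal, the same twisted guide locks a counterpropagating beam at $-v_0$, as a Sagnac interferometer would require. Adiabatic loading is reversible and populates a single band, so the betatron motion adds a definite phase at each momentum.

The temperatures quoted are predictions for ideal potentials and noninteracting, single-mode beams. Reaching Eq. (5) requires the soft transverse frequency to be independent of amplitude to about $5\times10^{-5}$. We have not bounded the ramp time or device length needed for a given efficiency [17], and a pulse lengthens during the ramp until it is caught. Since Eq. (4) also covers excited bands, moderately imperfect loading weakens the lock without destroying it.

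---

[1] K. W. Murch, K. L. Moore, S. Gupta, and D. M. Stamper-Kurn, Phys. Rev. Lett. **96**, 013202 (2006); arXiv:cond-mat/0508765.

[2] T. Kovachy *et al.*, Phys. Rev. Lett. **114**, 143004 (2015).

[3] C. Deppner *et al.*, Phys. Rev. Lett. **127**, 100401 (2021).

[4] S. Pandey, H. Mas, G. Vasilakis, and W. von Klitzing, Phys. Rev. Lett. **126**, 170402 (2021); arXiv:2506.04735.

[5] A. Herbst *et al.*, arXiv:2310.04383.

[6] N. Schwersenz, N. Augst, and A. Roura, arXiv:2612.35726.

[7] B. Eiermann *et al.*, Phys. Rev. Lett. **91**, 060402 (2003). For dispersionless packets in linear bands of Dirac materials, see V. Jakubský and M. Tušek, arXiv:1604.00157.

[8] See, e.g., J. Fiedler and B. Holst, arXiv:2403.08353.

[9] R. C. Wingerson, Phys. Rev. Lett. **6**, 446 (1961). For energy transfer in a constricted atom guide, see T. Lahaye *et al.*, arXiv:cond-mat/0211661.

[10] L. Friedland, Phys. Plasmas **1**, 421 (1994); I. Barth, L. Friedland, O. Gat, and A. G. Shagalov, Phys. Rev. A **84**, 013837 (2011).

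[11] R. J. Fletcher *et al.*, Science **372**, 1318 (2021).

[12] P. Briet, H. Kovařík, G. Raikov, and E. Soccorsi, arXiv:0808.1528. For helical atom guides, see M. Bhattacharya, arXiv:0707.1916.

[13] The following is an estimate and is not used in any proof. Small oscillations about the helix have frequencies $\mu$ satisfying $\mu^4-[4\omega^2+\gamma^2(1+\kappa)]\mu^2+4\omega^2\gamma^2\kappa=0$, with $\kappa=D/v_0$. Differentiating their zero-point energy gives $v_g-v_0\simeq\gamma/(4\sqrt{v_0D})$ for $\gamma\ll\omega$. This varies from 0.8 to 0.4 μm/s as $D$ goes from 4 to 14 mm/s, suggesting $T<1$ fK.

[14] In the oscillator basis of frequency $\bar\omega=(\omega^2+\gamma^2/2)^{1/2}$, the matrix of $H(P)$ is banded. At large $n+n'$, its off-diagonal row sums are asymptotically at most the fraction $\gamma^2/2\bar\omega^2<1$ of the diagonal. Eigenvector coefficients therefore decay exponentially, and all the moments used here are finite. The operator domain is independent of the parameters for $k,\omega>0$.

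[15] For a smooth family of self-adjoint operators on a common domain, the eigenstate of a simple eigenvalue with a uniform gap is followed with norm error $O(1/\tau)$, where $\tau$ is the ramp time. See T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).

[16] W.-C. Tan and J. C. Inkson, Semicond. Sci. Technol. **11**, 1635 (1996).

[17] Rough scales are as follows. The static device must be long compared with $v_f/k_f^2$, about 1 cm in our example. When loading with $\gamma$ alone, the gap near $D=0$ is of order $(k^2g^2)^{1/3}\sim1\ {\rm s}^{-1}$, which calls for ramps of a minute or more. A temporary beam-path error like that of Ref. [1] should widen the gap to about the stopband width, $10\ {\rm s}^{-1}$, and shorten the ramp to the order of a second.
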